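# Tight bounds for partition problems parameterized by clique-width and rank-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many graph problems ask for $t$ vertex sets that each have a fixed property and together form a packing, a cover or a partition. If the property is definable in counting monadic second-order logic, the problem is in XP parameterized by clique-width. We show that all these problems can be solved in time $f(k)\,n^{O(\tau)}$, where $k$ is the width of a given decomposition and $\tau$ is the *triangular rank* of the connection matrices of the property. For a broad family of partition problems we prove a matching lower bound under the Exponential-Time Hypothesis (ETH), up to a constant factor in $k$.

As a consequence, the optimal exponent of $d$-Clique Packing on graphs of rank-width $k$ is $\Theta(k^{\lfloor d^2/4\rfloor})$ for every $d\ge3$, whereas the previous bound was exponential in $k$. For clique-width, the optimal exponent is $2^{\Theta(k)}$ for Vertex Arboricity and $2^{\Theta(k\log k)}$ for Dichromatic Number. The tight exponents of Bojikian and Kratsch for clique packing and of Fomin et al. for Graph Coloring are special cases.

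## 1 Introduction

For a problem that is in XP but not fixed-parameter tractable, the central quantity is the *exponent*: the slowest-growing function $g$ for which time $f(k)\,n^{g(k)}$ is possible. Under ETH, this function is known for several problems parameterized by clique-width. It is $\Theta(k)$ for Max-Cut, Edge Dominating Set and Hamiltonian Cycle [2, 3, 4], and $2^{\Theta(k)}$ for Graph Coloring [3, 5]. Bojikian and Kratsch [1] recently showed that it is $\Theta(k^{d-1})$ for $d$-Clique Packing. They ask which other exponents natural problems have, and point out how few such bounds are known.

Graph Coloring and $d$-Clique Packing belong to a large family of problems. Fix a formula $\varphi(X)$ of counting monadic second-order logic (CMSO), with quantification over vertices and vertex sets. Given an $n$-vertex graph and $t\le n$, the problems *$\varphi$-Packing*, *$\varphi$-Covering* and *$\varphi$-Partition* ask for $t$ sets satisfying $\varphi$ such that each vertex lies in at most one, at least one, or exactly one of them, respectively. Such problems are in XP on clique-width [6, 7, 8]. The standard algorithm records how many partial sets there are of each type, so its exponent is the number of types. We show that this is often far from optimal, and identify the quantity that replaces it.

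**Our results.** The *triangular rank* of a 0/1 matrix $M$ is the largest $m$ for which there are rows $r_1,\dots,r_m$ and columns $c_1,\dots,c_m$ with
$$M[r_i,c_i]=1\ \text{ for all } i,\qquad M[r_i,c_j]=0\ \text{ for all } i<j.$$
It is at most the number of distinct rows, and at most the rank over any field. The *connection matrix* of a cut $(L,R)$ of a graph has a row for each $X\subseteq L$ and a column for each $Y\subseteq R$. Its entry is 1 exactly when $X\cup Y$ satisfies $\varphi$.

Both general theorems hold for clique-width and for rank-width, and also for directed and edge-colored graphs.

**Theorem 1.** *For every CMSO formula $\varphi(X)$, the problems $\varphi$-Packing, $\varphi$-Covering and $\varphi$-Partition can be solved in time $f(k)\cdot t^{3\tau}\cdot n^{O(1)}$ when a decomposition of width $k$ is given. Here $\tau$ is the largest triangular rank of the connection matrix of a cut of the decomposition, and the $O(1)$ is an absolute constant.*

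For a graph class $\Pi$, the problem *$\Pi$-Partition* asks for a partition of the vertices into at most $t$ sets that each induce a member of $\Pi$. Let $\tau_\Pi(k)$ be the largest value of $\tau$ for this property over all graphs and decompositions of width at most $k$. For CMSO-definable $\Pi$, Theorem 1 gives the exponent $3\tau_\Pi(k)+O(1)$.

We match this bound for all classes that we call *rigid* (Definition 10). They include:

- every class that has a member on at least three vertices and avoids some symmetric kind of vertex pair, such as cliques, independent sets and acyclic digraphs;
- every nonempty hereditary class that is closed under disjoint union and excludes some $K_{s,s}$ as a subgraph, such as forests and planar graphs;
- every class defined by a finite, nonempty list of forbidden 2-connected subgraphs.

By the first item, *every* class with a member on at least three vertices becomes rigid once the input may declare pairs of vertices to be in conflict.

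**Theorem 2.** *Assume ETH. There is $\delta>0$ such that for every rigid CMSO-definable class $\Pi$ there is a constant $c$ with the following property. For each $k\ge1$ with $\delta\tau_\Pi(k)\ge2$, no algorithm solves $\Pi$-Partition in time $O(n^{\delta\tau_\Pi(k)})$ on graphs given with a decomposition of width at most $ck$.*

For rigid classes, finding the optimal exponent thus reduces to estimating the triangular rank of a matrix. This gives the following tight bounds.

**Theorem 3.** *Assuming ETH, the optimal exponents of the following problems are as stated. In the clique-width rows, a $k$-expression is part of the input.*

| Problem | Parameter $k$ | Exponent |
|---|---|---|
| $d$-Clique Packing, $d\ge3$ | rank-width | $\Theta(k^{\lfloor d^2/4\rfloor})$ |
| $d$-Clique Packing, $d\ge3$ | clique-width | $\Theta(k^{d-1})$ |
| Vertex Arboricity | clique-width | $2^{\Theta(k)}$ |
| Dichromatic Number | directed clique-width | $2^{\Theta(k\log k)}$ |
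| Partition into $K_s$-free sets, $s\ge2$ | clique-width | $2^{\Theta(k^{s-1})}$ |

*The upper bound in the first row holds for packing subgraph copies, or induced copies, of any fixed graph on $d$ vertices.*

The second row is the result of [1], whose algorithm needs no factor $f(k)$. The case $s=2$ of the last row is Graph Coloring [3, 5]. To our knowledge, the other tight bounds are new.

The first row shows the gain most clearly. A cut of rank $k$ can have $2^k$ different neighborhoods, and converting a rank decomposition into a clique expression [9] before applying [1] gives the exponent $2^{O(dk)}$. Theorem 1 makes the exponent polynomial. Since rank-width is at most clique-width, it also solves Triangle Packing in time $f(k)\,n^{O(k^2)}$ on graphs of clique-width $k$ without being given an expression. For Dichromatic Number, the previous bounds on the exponent were $2^{O(k^2)}$ and $2^{\Omega(k)}$ [10].

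**Related work.** Matrix rank has been used to shrink the tables of FPT algorithms since the rank-based approach of Bodlaender et al. [11]. Triangular rank appears in this setting as the size of a largest *half-induced matching*, in work of Marx, Sankar and Schepper on treewidth [12] and of Groenland et al. on cutwidth [13]. Here it governs the degree of the polynomial, because we compress vectors of counters. Lampis [14] rounds counters to obtain approximation schemes on clique-width. Our rounding is exact, since it only uses up slack in Hall's condition. Tight XP bounds for multi-clique-width appear in [15], and tight FPT bounds for rank-width in [16, 17].

**Organization.** Section 2 defines the width measures. Section 3 proves Theorem 1, and Section 4 proves Theorem 2. In Section 5 we estimate triangular ranks and derive Theorem 3. We conclude in Section 6.

## 2 Preliminaries

**Graphs.** Fix a finite set $\Gamma$ of at least two *edge types*, with an involution that reverses a type. A graph $G$ assigns a type $G(u,v)\in\Gamma$ to each ordered pair of distinct vertices, and $G(v,u)$ is the reverse of $G(u,v)$. A type is *symmetric* if it is its own reverse. A distinguished symmetric type $0$ means "no edge". Simple graphs have $\Gamma=\{0,1\}$, and digraphs have $\Gamma=\{0,\to,\leftarrow,\leftrightarrow\}$. Constants may depend on $\Gamma$, $\varphi$ and $\Pi$ unless they are called absolute.

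**Widths.** A *decomposition* of $G$ is a rooted binary tree $T$ whose leaves are the vertices of $G$. For a node $x$, let $V_x$ be the set of leaves below $x$. The *cut matrix* of $x$ is $G[V_x,V\setminus V_x]$, and $M_x$ denotes the connection matrix of this cut.

We use two measures of a matrix $A$ over $\Gamma$:

- $\operatorname{row}(A)$ is the number of distinct rows of $A$;
- $\operatorname{rk}(A)$ is the maximum, over $\gamma\ne0$, of the $\mathbb F_2$-rank of the 0/1 matrix that marks the entries equal to $\gamma$.

The *width* of $T$ under a measure is the largest measure of a cut matrix. Unless we name the measure, a statement holds for both.

The measure $\operatorname{row}$ gives module-width. A $k$-expression yields a decomposition of width at most $k$, and a decomposition of width $k$ yields a $2k$-expression, both in polynomial time [18]. The same conversions work for digraphs. This factor of two does not affect our results. On simple graphs, the measure $\operatorname{rk}$ gives rank-width, and an optimal decomposition can be computed in time $f(k)\,n^{O(1)}$ [19].

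Each measure $w$ has the following immediate properties.

- **(W1)** Deleting or duplicating rows or columns does not increase $w$.
- **(W2)** If the rows are split into groups, then $w$ is at most the sum of the measures of the groups. A group of equal rows has measure at most 1.
- **(W3)** Adding any number of columns filled with one and the same type increases $w$ by at most 1. After adding one arbitrary column, the measure is at most $|\Gamma|w+1$.

**Automata.** We use the standard composition theorem for CMSO on bounded clique-width [20, 21] in the following form. It covers both measures, since $\operatorname{row}(A)\le2^{|\Gamma|\operatorname{rk}(A)}$.

**Lemma 4.** *Fix $\varphi$. Given $G$ and a decomposition of width $k$, one can compute in time $f(k)\,n^{O(1)}$ the following data:*

- *a set $Q_x$ of at most $f(k)$ states for each node $x$;*
- *a surjection $\operatorname{st}_x\colon2^{V_x}\to Q_x$ for each leaf $x$;*
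- *a surjection $\delta_x\colon Q_y\times Q_z\to Q_x$ for each node $x$ with children $y,z$;*
- *a set $\mathrm{Acc}$ of states at the root.*

*If we define $\operatorname{st}_x(X)=\delta_x(\operatorname{st}_y(X\cap V_y),\operatorname{st}_z(X\cap V_z))$ at inner nodes, then $X\subseteq V$ satisfies $\varphi$ if and only if its state at the root lies in $\mathrm{Acc}$.*

Surjectivity is obtained by discarding unreachable states. The lemma implies that $\tau_\Pi(k)$ is finite for every CMSO-definable class $\Pi$.

**ETH.** By sparsification [22], ETH gives an $\varepsilon\in(0,1)$ such that 3-SAT cannot be solved in time $O(2^{\varepsilon D})$, where $D$ is the number of variables plus the number of clauses.

## 3 Upper Bound

At a cut, the $t$ partial sets on one side must be matched with the $t$ partial sets on the other side. Whether this is possible is decided by Hall's condition on two vectors of counters. A Hall inequality with large slack can be verified from a few leading bits of the counters. We show that, at any scale, the inequalities with small slack depend essentially on only $\tau$ numbers. Hence about $\tau\log t$ bits certify a matching, and it suffices to store one partial solution per certificate.

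### Certificates for Hall's condition

Let $M$ be a 0/1 matrix with row set $I$ and column set $J$, and let $p=|I|$. For $S\subseteq I$, let $N(S)$ be the set of columns that have a 1 in some row of $S$. We write $a(S)=\sum_{i\in S}a(i)$.

Let $a\in\mathbb N^I$ and $b\in\mathbb N^J$ both have sum $t\ge1$. We say that $a$ *fits* $b$ if some nonnegative integer matrix, supported on the 1-entries of $M$, has row sums $a$ and column sums $b$. By Hall's theorem, this holds if and only if the *slack*
$$\sigma(S)=b(N(S))-a(S)$$
is nonnegative for all $S\subseteq I$.

Suppose that $a$ fits $b$. Then $\sigma(\emptyset)=\sigma(I)=0$ and $\sigma\le t$. As $\sigma$ is submodular and nonnegative,
$$\sigma(S\cup S')\le\sigma(S)+\sigma(S')\quad\text{and}\quad\sigma(S\cap S')\le\sigma(S)+\sigma(S').\tag{1}$$

The *atoms* of a family $\mathcal S\subseteq2^I$ are the classes of elements that lie in exactly the same members of $\mathcal S$. The next lemma is an approximate version of the classical decomposition of a bipartite graph along a chain of tight sets.

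**Lemma 5.** *Let $M$ have triangular rank at most $\tau$, let $a$ fit $b$, and let $\theta\ge0$. If all members of $\mathcal S$ have slack at most $\theta$, then at most $\tau$ atoms $P$ of $\mathcal S$ satisfy $a(P)>p^2\theta$.*

*Proof.* For $i\in I$, let $D_i$ be the intersection of all members of $\mathcal S$ that contain $i$, or $I$ if there are none. It is already the intersection of at most $p$ members, so $\sigma(D_i)\le p\theta$ by (1). The set $D_i$ depends only on the atom of $i$. If $j\in D_i$ lies in a different atom, then $D_j\subsetneq D_i$.

Order the atoms $P_1,P_2,\dots$ by nondecreasing $|D_i|$, and let $S_\ell=P_1\cup\dots\cup P_\ell$, with $S_0=\emptyset$. Then $S_\ell=\bigcup_{i\in S_\ell}D_i$, so $\sigma(S_\ell)\le p^2\theta$ by (1). If $a(P_\ell)>p^2\theta$, then
$$b(N(S_\ell))\ge a(S_\ell)>a(S_{\ell-1})+p^2\theta\ge b(N(S_{\ell-1})).$$
Thus some column $c_\ell\notin N(S_{\ell-1})$ has a 1 in some row $r_\ell\in P_\ell$. For two such indices $h<\ell$ we have $r_h\in S_{\ell-1}$, and hence $M[r_h,c_\ell]=0$. So there are at most $\tau$ such indices. ∎

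**Lemma 6.** *There is a function $g$ with the following property. Given $I$, $\tau$ and $t$, one can compute in time $g(p)\,t^{\tau+O(1)}$ a family $\mathcal C$ of at most $g(p)\,t^{\tau+1}$ functions $c\colon2^I\to\mathbb N$ such that the following holds. Whenever $M$ has triangular rank at most $\tau$ and $a$ fits $b$, some $c\in\mathcal C$ satisfies*
$$a(S)\le c(S)\le b(N(S))\qquad\text{for all }S\subseteq I.\tag{2}$$

*Proof.* We may assume $\tau\le p$. We first define a function $c$ for a given $M$, $a$ and $b$, and then count the functions that can arise.

Let $\Delta(S)$ be the largest power of two with $p(\Delta(S)-1)\le\sigma(S)$. Then $\Delta(S)\le t+1$ and $\sigma(S)<2p\Delta(S)$. Let $\Delta_1>\dots>\Delta_m$ be the values taken by $\Delta$. We have $m\le2^p$, and $\Delta_m=1$ because $\sigma(\emptyset)=0$. Put $\Delta_0=2t\ge\Delta_1$.

For $\ell\in[m]$, let $\mathcal P_\ell$ be the set of atoms of the family $\{S:\Delta(S)\le\Delta_\ell\}$. These families shrink as $\ell$ grows, so for $\ell\ge2$ each atom in $\mathcal P_\ell$ is a union of atoms in $\mathcal P_{\ell-1}$. For $P\in\mathcal P_\ell$, let $\hat a_\ell(P)$ be $a(P)$ rounded up to a multiple of $\Delta_\ell$. For a set $S$ with $\Delta(S)=\Delta_\ell$, define
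$$c(S)=\sum_{P\in\mathcal P_\ell,\ P\subseteq S}\hat a_\ell(P).$$
Since $S$ is a union of at most $p$ atoms of $\mathcal P_\ell$, we get
$$a(S)\le c(S)\le a(S)+p(\Delta_\ell-1)\le b(N(S)).$$
This proves (2).

The rounded values satisfy two constraints.

1. All but at most $\tau$ atoms $P\in\mathcal P_\ell$ have $\hat a_\ell(P)\le2p^3\Delta_\ell$. This is Lemma 5 with $\theta=2p\Delta_\ell$.
2. For $\ell\ge2$, the value $\hat a_\ell(P)$ differs by at most $p\Delta_{\ell-1}$ from the sum of $\hat a_{\ell-1}(P')$ over the atoms $P'\in\mathcal P_{\ell-1}$ contained in $P$. Indeed, both numbers lie in $[a(P),a(P)+p\Delta_{\ell-1}]$. For $\ell=1$ we have $0\le\hat a_1(P)\le\Delta_0$.

We now generate $\mathcal C$ without knowing $M$, $a$ or $b$. First choose the function $\Delta$, in one of at most $(1+\log_2(t+1))^{2^p}$ ways. This determines all $\Delta_\ell$ and $\mathcal P_\ell$. Then, for $\ell=1,\dots,m$, choose at most $\tau$ exceptional atoms of $\mathcal P_\ell$, and choose all values $\hat a_\ell(P)$ as nonnegative multiples of $\Delta_\ell$. By constraint 1, a non-exceptional atom has $2p^3+1$ options. By constraint 2, an exceptional atom has at most $3p\Delta_{\ell-1}/\Delta_\ell$ options.

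For fixed $\Delta$, the number of outcomes is therefore at most
$$\prod_{\ell=1}^m2^p(2p^3+1)^p(3p)^p\Bigl(\frac{\Delta_{\ell-1}}{\Delta_\ell}\Bigr)^{\tau}\le\bigl(6p(2p^3+1)\bigr)^{p2^p}(2t)^\tau,$$
because the ratios telescope. Finally, $(1+\log_2(t+1))^{2^p}$ is at most $t$ times a function of $p$. ∎

### The dynamic program

Fix $G$, $T$, $t$ and the automaton of Lemma 4. For $Y\subseteq V\setminus V_x$, whether $X\cup Y$ satisfies $\varphi$ depends on $X\subseteq V_x$ only through $\operatorname{st}_x(X)$. Let $\operatorname{acc}_x(Y)\subseteq Q_x$ be the set of states for which it does, and let $J_x$ be the family of all sets $\operatorname{acc}_x(Y)$.

These families can be computed from the root down. At the root we have $J_x=\{\mathrm{Acc}\}$. If $x$ has children $y$ and $z$, then
$$J_y=\bigl\{\{q\in Q_y:\delta_x(q,q')\in A\}\ :\ q'\in Q_z,\ A\in J_x\bigr\},$$
and symmetrically for $z$.

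Let $\hat M_x$ be the membership matrix on $Q_x\times J_x$. It agrees with $M_x$ up to repeated rows and columns, so it has the same triangular rank. We can therefore compute $\tau$ by brute force. If $\tau=0$, then no set satisfies $\varphi$, so assume $\tau\ge1$. Let $\mathcal C_x$ be the family from Lemma 6 for $I=Q_x$.

A *partial solution* at $x$ is a $t$-tuple of subsets of $V_x$ in which each vertex of $V_x$ occurs an allowed number of times (at most once, at least once, or exactly once). Its *profile* $a\in\mathbb N^{Q_x}$ counts its sets by state. A *completion* at $x$ is any $t$-tuple of subsets of $V\setminus V_x$. Its profile $b\in\mathbb N^{J_x}$ counts its sets by the value of $\operatorname{acc}_x$.

A partial solution $(X_i)$ *matches* a completion $(Y_i)$ if the $X_i$ can be reordered so that every $X_i\cup Y_i$ satisfies $\varphi$. This happens exactly when $a$ fits $b$ with respect to $\hat M_x$.

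**Algorithm 7.** We compute a table $\mathcal A_x$ of profiles for every node $x$. At a leaf, the table contains the profiles of all partial solutions. There are at most $t+1$ of them.

Let $x$ have children $y$ and $z$. Call $a\in\mathbb N^{Q_x}$ a *combination* of $a'\in\mathcal A_y$ and $a''\in\mathcal A_z$ if some matrix $\mu\in\mathbb N^{Q_y\times Q_z}$ has row sums $a'$, has column sums $a''$, and satisfies
$$a(q)=\sum_{\delta_x(q',q'')=q}\mu(q',q'')\qquad\text{for all }q\in Q_x.$$
For each $c\in\mathcal C_x$, go through all pairs $(a',a'')$ and search for a combination $a$ with $a(S)\le c(S)$ for all $S\subseteq Q_x$. If one exists, add one such $a$ to $\mathcal A_x$.

Accept if the table at the root contains a profile supported on $\mathrm{Acc}$.

**Lemma 8.** *Every member of $\mathcal A_x$ is the profile of a partial solution at $x$. If a completion at $x$ is matched by some partial solution, then it is matched by one whose profile lies in $\mathcal A_x$.*

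*Proof.* Both statements hold at leaves. Let $x$ have children $y$ and $z$. Given partial solutions with profiles $a'$ and $a''$, pair up their sets as prescribed by $\mu$ and take unions. This realizes the combination $a$, and proves the first statement.

For the second, suppose that $(X_i)$ is a partial solution and that every $X_i\cup Y_i$ satisfies $\varphi$. At $y$, the partial solution $(X_i\cap V_y)$ matches the completion $((X_i\cap V_z)\cup Y_i)$. By induction, we may replace it with a suitably ordered partial solution whose profile lies in $\mathcal A_y$. We then do the same at $z$.

The resulting partial solution at $x$ still matches $(Y_i)$. Its profile $a$ is a combination of members of $\mathcal A_y$ and $\mathcal A_z$, and it fits the profile $b$ of $(Y_i)$. Choose $c\in\mathcal C_x$ satisfying (2). The search for this $c$ succeeds, so the algorithm stores some $a^*$ with $a^*(S)\le c(S)\le b(N(S))$ for all $S$. By Hall's theorem, $a^*$ fits $b$. ∎

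**Lemma 9.** *Algorithm 7 runs in time $f(k)\cdot t^{3\tau}\cdot n^{O(1)}$.*

*Proof.* Every table and every family $\mathcal C_x$ has size at most $f(k)\,t^{\tau+1}$. For each triple $(c,a',a'')$, the search is an integer program in the entries of $\mu$. Its numbers of variables and constraints depend only on $k$, so Lenstra's algorithm [23] solves it in time $f(k)\,n^{O(1)}$. There are $O(n)$ nodes, and $t\le n$. ∎

*Proof of Theorem 1.* Apply Lemma 8 at the root to the completion $(\emptyset,\dots,\emptyset)$. It shows that Algorithm 7 accepts exactly the yes-instances. The running time is given by Lemma 9. ∎

For $\Pi$-Partition, we run the algorithm once for each number of parts up to $t$.

## 4 Lower Bound

We turn each row of a triangular submatrix into a counter. The reduction knows nothing about the sets that form this submatrix, so it needs a general way to keep their copies from being split or mixed.

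**Definition 10.** A class $\Pi$ is *rigid* if it satisfies one of the following conditions.

- **(R1)** Some member of $\Pi$ has at least three vertices, and some symmetric type $*\in\Gamma$ occurs in no member.
- **(R2)** $\Pi$ is a hereditary class of simple graphs that is closed under disjoint union and has an *anchor*. This is a nonempty graph $Q\in\Pi$ such that, for every $t$, the complete join of $t$ copies of $Q$ has only one partition into at most $t$ members of $\Pi$, namely the partition into the copies. In this case $*$ denotes the type "edge".

**Lemma 11.** *The following classes of simple graphs satisfy (R2):*

1. *hereditary classes that contain a nonempty graph, are closed under disjoint union, and exclude some $K_{s,s}$ as a subgraph;*
2. *classes defined by a finite, nonempty list of forbidden 2-connected subgraphs.*

*Proof.* In a join of copies of $Q$, call a vertex set *mixed* if it induces a member of $\Pi$ and meets at least two copies. It suffices to find $Q\in\Pi$ for which every mixed set has fewer than $|V(Q)|$ vertices. Then $t$ parts can cover $t$ copies only if every part is a copy.

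1. Let $K_\omega$ be the largest clique in $\Pi$, and let $Q$ be the disjoint union of $s$ copies of $K_\omega$. A mixed set $Z$ meets at most $\omega$ copies of $Q$. If it has fewer than $s$ vertices in each, then $|Z|<s\omega$. Otherwise it has at least $s$ vertices in one copy, and hence fewer than $s$ outside it. As it has a vertex outside, it misses a vertex in each of the $s$ cliques of that copy. Again $|Z|<s\omega$.

2. Let $h\ge3$ and $h'$ be the smallest and largest orders of a forbidden graph. By Erdős and Hajnal [24], there is an $(h-1)$-uniform hypergraph of girth greater than $h'$, on some number $N$ of vertices, whose independence number is less than $N/h$. Let $Q$ arise by turning its hyperedges into cliques. Every cycle of length at most $h'$ in $Q$ lies within one hyperedge. Hence so does every 2-connected subgraph on at most $h'$ vertices, and $Q\in\Pi$. A mixed set contains no $K_h$. It therefore meets at most $h-1$ copies and contains no hyperedge of any of them, so it has fewer than $N$ vertices. ∎

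Fix a rigid CMSO-definable class $\Pi$ and an integer $k\ge1$ with $\tau:=\tau_\Pi(k)\ge8$. We first put a triangular submatrix into a convenient form.

**Lemma 12.** *There are a graph $G$ with a decomposition $T$ of width $O(k)$, a node $x$ of $T$ with cut $(L,R)=(V_x,V\setminus V_x)$, an integer $m\ge\tau/4$, and nonempty sets $X_1,\dots,X_m\subseteq L$ and $Y_1,\dots,Y_m\subseteq R$ such that:*

1. *$G[X_i\cup Y_i]\in\Pi$ for all $i$, and $G[X_i\cup Y_j]\notin\Pi$ for all $i<j$;*
2. *all $Y_i$ have at least two vertices, or all $X_i$ do.*

*Under (R2), we can also require that every $X_i$ contains an induced copy of the anchor, and that every $Y_i$ contains an induced copy of the anchor and one further vertex.*

*Proof.* The definition of $\tau_\Pi(k)$ provides $\tau$ pairs of possibly empty sets that satisfy property 1 at a cut of a decomposition of width at most $k$.

Under (R2), add two disjoint copies $Q$ and $Q'$ of the anchor and an isolated vertex $z$ to the graph. Add $Q$ to $L$ and to every $X_i$. Add $Q'$ and $z$ to $R$ and to every $Y_i$. Property 1 is preserved, since $\Pi$ is hereditary and closed under disjoint union. Attach a tree for $Q$ as a sibling of $x$, and take their common parent as the new $x$. Attach a tree for $Q'$ and $z$ as a sibling of the root. The width grows by a constant.

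Under (R1), the $X_i$ are distinct and so are the $Y_i$. Hence at most two pairs contain an empty set. Among the other pairs, some $m\ge(\tau-2)/3\ge\tau/4$ all have $|Y_i|\ge2$, or all have $|X_i|\ge2$, or all have $|X_i|=|Y_i|=1$. In the first two cases we are done.

In the third case, the triangular submatrix arises by applying a function $\Gamma\to\{0,1\}$ to the entries of a submatrix of the cut matrix. It therefore has at most $k$ distinct rows, or $\mathbb F_2$-rank at most $|\Gamma|k$, depending on the measure. So $m\le|\Gamma|k$. We start again from a member $W\in\Pi$ on at least three vertices. Let $G$ consist of $m$ copies of $W$, with type $*$ between different copies. Let $X_i$ be one vertex of the $i$th copy, let $Y_i$ be the rest of that copy, and let $L=\bigcup_iX_i$. This graph has $O(k)$ vertices, so any decomposition that displays the cut $(L,R)$ has width $O(k)$. ∎

If all $Y_i$ have at least two vertices, put $(A_i,B_i)=(X_i,Y_i)$ and call this the *first case*. Otherwise put $(A_i,B_i)=(Y_i,X_i)$ and call this the *second case*. Choose a vertex $z_i\in B_i$. Under (R2), choose it outside the copy of the anchor.

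We reduce from the following problem.

> **Vector Subset Sum.** The input consists of vectors $a_1,\dots,a_N\in\mathbb N^m$, each with coordinate sum at least 2, and a target $b\in\mathbb N^m$ with $b\le\bar a:=\sum_ja_j$. Decide whether some $\xi\in\{0,1\}^N$ satisfies $\sum_j\xi_ja_j=b$.

Let $s$ be the coordinate sum of $\bar a$, and put $t=2s$. We build a graph $H$ from vertex-disjoint *pieces*, some pairs of which are *linked*.

**Cells.** A cell of *kind* $i\in[m]$ has three pieces: a *hub*, which is a copy of $G[B_i\setminus\{z_i\}]$, and two *tips*, numbered 0 and 1, which are copies of $G[A_i]$. The hub is linked to both tips.

**Wheels.** For each $j\in[N]$, take $a_j(i)$ cells of kind $i$ for every $i$, and arrange all of them in a cycle. Between each cell and the next, put a piece consisting of a single vertex, called a *port*. For a cell, port 0 is the port before it and port 1 is the port after it. For $\beta\in\{0,1\}$, port $\beta$ of a cell is linked to its hub and to its tip $\beta$. A wheel is a variant of the classical truth-setting gadget for 3-dimensional matching, as are the selection columns of [1].

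**Sockets.** For each $i$, add $\bar a(i)$ copies of $G[B_i]$, called *sockets* of kind $i$. Of these, $b(i)$ belong to *side* 1 and the others to side 0. Every tip numbered $\beta$ is linked to every socket of side $\beta$, regardless of kinds.

**Edges.** Every vertex $v$ other than a port is a copy of a vertex $\pi(v)$ of $G$, its *origin*. For two vertices in the same piece or in linked pieces, the edge type is that of their origins. Here a port acts as a copy of $z_i$ toward an adjacent cell of kind $i$. Every other pair of vertices has type $*$.

There are $s$ cells, $s$ ports and $s$ sockets. Thus there are $t$ tips, and $t$ hubs and sockets together. No two tips are linked, and no two pieces among the hubs and sockets are linked. Under (R2), each tip, hub and socket contains a designated copy of the anchor.

**Lemma 13.** *If the Vector Subset Sum instance has a solution, then $H$ has a partition into $t$ members of $\Pi$.*

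*Proof.* Let $\xi$ be a solution. In each cell of wheel $j$, form a part from the hub, tip $1-\xi_j$ and port $1-\xi_j$. This uses every port exactly once. The remaining tips numbered 1 include exactly $b(i)$ of kind $i$, and those numbered 0 include exactly $\bar a(i)-b(i)$ of kind $i$. Pair them with the sockets of the same side and kind. Every part induces a copy of some $G[A_i\cup B_i]$. ∎

**Lemma 14.** *In a partition of $H$ into at most $t$ members of $\Pi$, every part consists of one tip, one hub or socket linked to that tip, and possibly ports that are linked to both.*

*Proof.* Under (R1), no part meets two distinct pieces that are not linked. So the $t$ tips meet pairwise disjoint, nonempty sets of parts. There are at most $t$ parts, so each part contains one entire tip and meets no other. The same argument applies to the hubs and sockets, and the claim follows.

Under (R2), the anchors of the tips induce a join of $t$ copies of $Q$. By heredity, each part contains exactly one of these anchors. The same holds for the anchors of the hubs and sockets.

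The graph obtained by adding a universal vertex to $Q$ is not in $\Pi$. Otherwise, moving one vertex would give a second partition of the join of two copies of $Q$. Hence a part that contains the anchor of a piece $P$ meets only $P$ and pieces linked to $P$. In particular, every vertex of a tip, hub or socket lies in the same part as the anchor of its own piece, and the claim follows. ∎

**Lemma 15.** *If $H$ has a partition into at most $t$ members of $\Pi$, then the Vector Subset Sum instance has a solution.*

*Proof.* We use Lemma 14. Ports are not linked to sockets, and each tip is linked to only one port. Since there are $s$ ports and $s$ hubs, the part of each hub consists of that hub, its tip $\beta$ and its port $\beta$, for some $\beta$.

If a cell uses its port 1, then the next cell cannot use its port 0, which is the same vertex. So all cells of a wheel use the same $\beta$. Define $\xi_j=1-\beta$ for wheel $j$.

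One tip of each cell remains, and these tips are paired with the sockets. A tip of kind $i$ and a socket of kind $i'$ induce a copy of $G[A_i\cup B_{i'}]$. By Lemma 12, all pairs satisfy $i\ge i'$ in the first case, and all pairs satisfy $i\le i'$ in the second. The remaining tips and the sockets both have $\bar a(i)$ members of each kind $i$, so their kinds have the same sum. Hence $i=i'$ in every pair. Counting the pairs of kind $i$ on side 1 gives $\sum_j\xi_ja_j(i)=b(i)$. ∎

**Lemma 16.** *The graph $H$ has a decomposition of width $O(k)$, which can be constructed in time $O(|V(H)|^2)$ for fixed $k$.*

*Proof.* Call each cell and each socket a *block*. Order the blocks as $Z_1,Z_2,\dots$, with the cells before the sockets in the first case and after them in the second. List the cells of each wheel consecutively, in their cyclic order.

Each vertex other than a port has one of five *roles*: hub, tip 0, tip 1, socket of side 0, or socket of side 1. The role determines whether its origin lies in $L$ or in $R$. Call two such vertices *live* if they lie in the same piece or in linked pieces. The construction has two properties.

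- **(a)** Whether a pair is live depends only on the two roles and on whether the vertices share a block.
- **(b)** If a live pair lies in two different blocks, then the vertex in the earlier block has its origin in $L$, and the other has its origin in $R$.

We build trees $T_1,T_2,\dots$ in turn. To obtain $T_j$, take a fresh copy of $T$ and replace each leaf by the at most two vertices of $Z_j$ that have it as their origin. For $j>1$, subdivide the edge above $x$ and attach $T_{j-1}$ as a sibling of $x$. If $Z_j$ is a cell, add a new root whose second child is port 1 of that cell. In the last tree, delete empty subtrees and suppress nodes with one child.

Ignore the ports for now. The set $D$ of vertices below an inner node then has one of the following forms, for some $j$ and some node $y$ of $T$:

- **(i)** $D=Z_j\cap\pi^{-1}(V_y)$, where $V_y\subseteq L$ or $V_y\subseteq R$;
- **(ii)** $D=Z_1\cup\dots\cup Z_{j-1}\cup(Z_j\cap\pi^{-1}(V_y))$, where $L\subseteq V_y$.

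Split the rows of the cut matrix of $D$ into ten groups, by role and by membership in $Z_j$. By (a), each column is live either for all rows of a group or for none. We claim that for each group with a live column there is a node $y'\in\{x,y\}$ such that the rows have origins in $V_{y'}$ and the live columns have origins outside $V_{y'}$.

In form (i), take $y'=y$. Columns in $Z_j$ have origins outside $V_y$ by the definition of $D$. By (b), live columns in other blocks have origins on the opposite side of $(L,R)$, and thus also outside $V_y$.

In form (ii), every column lies in the same block as the row or in a later one. For rows with origin in $L$, take $y'=x$. Their live columns have origins in $R$, by (b) or because $L\subseteq V_y$. Rows with origin in $R$ have no live columns in later blocks, again by (b). So they have a live column only if they lie in $Z_j$, and then $y'=y$ works. This proves the claim.

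Each group thus arises from a cut matrix of $T$ by deleting or duplicating rows and columns and adding columns filled with $*$. By (W1)–(W3), the cut matrix of $D$ has measure $O(k)$.

Now restore the ports. At a node created for $Z_j$, at most three ports are separated from a piece to which they are linked. They are the two ports of $Z_j$ and the port that closes its wheel, and there are none if $Z_j$ is a socket. Every other port contributes a row or column filled with $*$. By (W2) and (W3), the measure remains $O(k)$. ∎

*Proof of Theorem 2.* Let $\varepsilon$ be as in Section 2 and put $\delta=\varepsilon/12$. The assumption $\delta\tau\ge2$ implies $\tau\ge8$. Choose $c$ so that Lemma 16 gives width at most $ck$. Suppose that some algorithm solves the instances of this width in time $O(n^{\delta\tau})$. The graph $G$ and the number $m$ depend only on $\Pi$ and $k$, so they are constants.

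Take a 3-SAT formula with $D$ variables and clauses in total, each clause being nonempty. We apply the textbook reduction to Subset Sum, with one digit for each variable and each clause.

- Each literal gives an item with a 1 in the digit of its variable and in the digits of the clauses that contain it.
- Each clause gives two further items, each with a single 1 in the digit of that clause.
- The target has a 1 in each variable digit and a 3 in each clause digit.

The formula is satisfiable if and only if some set of items sums to the target in every digit. In each digit, the sum of all items is at least the target and at most 5.

Split the digits into $m$ groups of size at most $\lceil D/m\rceil$, and read each group as a number in base 6. No carries occur. After doubling all numbers, we obtain an equivalent instance of Vector Subset Sum with $s\le2m\cdot6^{\lceil D/m\rceil}$.

The graph $H$ therefore has $n=O(6^{D/m})$ vertices, and it can be built together with its decomposition in time $O(n^2)+D^{O(1)}$. By Lemmas 13 and 15, the assumed algorithm decides satisfiability. Since $\delta\tau\ge2$ and $m\ge\tau/4$, the total time is
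$$O(6^{\delta\tau D/m})+D^{O(1)}\le O(6^{4\delta D})\le O(2^{\varepsilon D}).$$
This contradicts ETH. ∎

## 5 Applications

It remains to estimate $\tau_\Pi(k)$. For a cut $(L,R)$, a *label* is a class of vertices of $L$ that have equal rows in the cut matrix. To prove lower bounds, we use caterpillar decompositions that list the sets composing $L$ one after another, followed by those composing $R$.

**Lemma 17.** *Let $d\ge3$.*

1. *If all members of $\Pi$ have at most $d$ vertices, then $\tau_\Pi(k)=O(k^{d-1})$ for the measure $\operatorname{row}$, and $\tau_\Pi(k)=O(k^{\lfloor d^2/4\rfloor})$ for the measure $\operatorname{rk}$.*
2. *If $\Pi$ satisfies (R1) and has a member on $d$ vertices, then $\tau_\Pi(k)=\Omega(k^{d-1})$ and $\tau_\Pi(k)=\Omega(k^{\lfloor d^2/4\rfloor})$, respectively.*

*Proof.* 1. The row of $X$ in the connection matrix is determined by the labeled graph $G[X]$. Sets with at least $d$ vertices give at most two different rows. With $k$ labels, the smaller sets give $O(k^{d-1})$ rows.

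For the measure $\operatorname{rk}$, list the elements of every row set as $X=(u_1,\dots,u_a)$ and those of every column set as $Y=(v_1,\dots,v_b)$. Split the connection matrix into blocks according to the ordered graphs $G[X]$ and $G[Y]$. Only the constantly many blocks with $a+b\le d$ can be nonzero.

Within a block, the entry is a function of the $ab$ types $G(u_p,v_q)$. Over $\mathbb F_2$, every such function is a sum of products of indicators $[G(u_p,v_q)=\gamma]$ with $\gamma\ne0$, where each pair $(p,q)$ occurs at most once in a product. Each indicator defines a matrix of rank at most $k$, and rank is submultiplicative under entrywise products. So the block has rank $O(k^{ab})$, and $ab\le\lfloor d^2/4\rfloor$.

2. Let $W\in\Pi$ have the vertices $u_1,\dots,u_a,v_1,\dots,v_b$, where $a+b=d$ and $a,b\ge1$. For each matrix $\iota\in[m]^{a\times b}$, create a copy $X_\iota$ of $W[u_1,\dots,u_a]$ in $L$ and a copy $Y_\iota$ of $W[v_1,\dots,v_b]$ in $R$. Between $u_p\in X_\iota$ and $v_q\in Y_\kappa$, use the type $W(u_p,v_q)$ if $\iota_{pq}=\kappa_{pq}$. All other pairs from different copies get the type $*$.

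Then $X_\iota\cup Y_\kappa$ induces a member of $\Pi$ exactly when $\iota=\kappa$. The connection matrix therefore contains an identity matrix of order $m^{ab}$.

By (W1)–(W3), the width of the caterpillar exceeds the measure of $G[L,R]$ by at most $d+2$. For fixed $(p,q)$, the block between the copies of $u_p$ and the copies of $v_q$ has at most $m$ distinct rows. Hence $\operatorname{rk}(G[L,R])\le abm$. If $b=1$, then also $\operatorname{row}(G[L,R])\le am$. Take $b=1$ for the measure $\operatorname{row}$, and $b=\lfloor d/2\rfloor$ for the measure $\operatorname{rk}$. ∎

The case $b=1$ of this construction uses the idea of [1] that $O(k)$ labels can address $k^{d-1}$ kinds of cliques. With cuts of small rank, every pair of vertices across the cut can carry an independent index.

The next three lemmas concern the measure $\operatorname{row}$.

**Lemma 18.** *For $K_s$-free graphs, where $s\ge2$, we have $\tau_\Pi(k)=2^{\Theta(k^{s-1})}$.*

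*Proof.* The row of a $K_s$-free set $X$ is determined by the family of label multisets of its cliques of size at most $s-1$. All other rows are zero. This gives the upper bound.

For the lower bound, use the graph from Lemma 17 with $W=K_s$, $*=0$ and $b=1$. Its $s$-cliques are exactly the sets $X_\iota\cup Y_\iota$. For $S,S'\subseteq[m]^{s-1}$, the union of $\bigcup_{\iota\in S}X_\iota$ and $\bigcup_{\iota\notin S'}Y_\iota$ is therefore $K_s$-free if and only if $S\subseteq S'$. Ordering the sets $S$ by decreasing size gives a triangular submatrix of order $2^{m^{s-1}}$. ∎

**Lemma 19.** *For acyclic digraphs, $\tau_\Pi(k)=2^{\Theta(k\log k)}$.*

*Proof.* For an acyclic pair $(X,Y)$, fix a topological order of $X\cup Y$. For each label that occurs in $X$, mark its first and its last vertex in $X$. The *signature* of the pair records which labels occur and the relative order of the marks, including coincidences. There are at most $(2k+1)^{2k}$ signatures.

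Suppose that $(X,Y)$ and $(X',Y')$ have the same signature. Embed both orders in the real line so that corresponding marks have equal positions. We claim that all arcs of $G[X\cup Y']$ point forward. This is clear inside $X$ and inside $Y'$.

If $v\in Y'$ has an arc to $u\in X$, then it also has an arc to the first vertex of $X'$ with the label of $u$. That vertex lies after $v$ and no later than $u$. Arcs from $X$ to $Y'$ are handled in the same way using last vertices. So $X\cup Y'$ is acyclic. Consequently, the diagonal pairs of a triangular submatrix have distinct signatures, which proves the upper bound.

For the lower bound we encode permutations, as is done for Directed Feedback Vertex Set in [25]. For each permutation $\rho$ of $[m]$, let $X_\rho\subseteq L$ be a directed path whose vertices are numbered $\rho(1),\dots,\rho(m)$ in this order. Let $Y_\rho\subseteq R$ consist of $m-1$ vertices. The $j$th of them receives arcs from all vertices of $L$ numbered $\rho(j)$, and sends arcs to all vertices of $L$ numbered $\rho(j+1)$. There are no other arcs, and the caterpillar has width $O(m)$.

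The set $X_\rho\cup Y_\rho$ is acyclic. If $\rho'\ne\rho$, then some $\rho'(j+1)$ precedes $\rho'(j)$ on the path $X_\rho$, so $X_\rho\cup Y_{\rho'}$ contains a cycle. This gives an identity matrix of order $m!$. ∎

**Lemma 20.** *For forests, $\tau_\Pi(k)=2^{\Theta(k)}$.*

*Proof.* For the lower bound, let $L=[m]$ be an independent set. For each $S\subseteq[m]$, let $R$ contain an edge $e_S$ whose two ends are adjacent to all of $[m]\setminus S$. The caterpillar has width $m+O(1)$, and $S\cup e_{S'}$ induces a forest exactly when $S\subseteq S'$. So the triangular rank is at least $2^m$.

For the upper bound, we reduce the cut to at most $k$ vertices, in the spirit of [26], and then use Lovász's exterior algebra argument [27]. If $X\cup Y$ induces a forest, then each label is in one of four states:

- (0) it does not occur in $X$;
- (1) it occurs once in $X$;
- (2) it occurs at least twice in $X$ and has no neighbor in $Y$;
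- (3) it occurs at least twice in $X$ and has exactly one neighbor in $Y$.

Consider those diagonal pairs $(X_i,Y_i)$ of a triangular submatrix that share one assignment of states. It suffices to show that there are at most $2^k$ of them, since this gives $\tau_\Pi(k)\le8^k$.

Create a set $K$ of new vertices, one for each label in state 1 or 3. Let $X_i^+$ arise from $G[X_i]$ by adding $K$ and joining each new vertex to the vertices of $X_i$ with its label. Let $Y_j^+$ arise from $G[Y_j]$ by adding $K$ and joining each new vertex to the neighbors of its label in $Y_j$.

In $X_i^+\cup Y_j^+$, each vertex of $K$ has exactly one edge on at least one of the two sides. Contracting one such edge for each vertex of $K$ yields $G[X_i\cup Y_j]$. Hence one of these graphs is a forest if and only if the other is. In particular, all $X_i^+$ and $Y_j^+$ are forests.

Let $U_i\le\mathbb F_2^K$ be the space of subsets of $K$ that occur as the set of odd-degree vertices of an edge set of $X_i^+$. Define $W_j$ from $Y_j^+$ in the same way. Then $X_i^+\cup Y_j^+$ is a forest exactly when $U_i\cap W_j=\{0\}$.

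Let $u_i$ and $w_j$ be the exterior products of bases of $U_i$ and $W_j$. We have $u_i\wedge w_i\ne0$, and $u_i\wedge w_j=0$ for $i<j$. The $u_i$ are therefore linearly independent in the exterior algebra of $\mathbb F_2^K$, whose dimension is at most $2^k$. ∎

*Proof of Theorem 3.* All classes involved are CMSO-definable and rigid. The class $\{K_d\}$, the edgeless graphs and the acyclic digraphs satisfy (R1), with $*$ equal to a non-edge, an edge and a digon, respectively. Forests and $K_s$-free graphs for $s\ge3$ satisfy (R2) by Lemma 11.

The upper bounds follow from Theorem 1 and Lemmas 17–20. For rank-width, we first compute a decomposition using [19]. To pack copies of a fixed graph on $d$ vertices, let $\Pi$ consist of that graph in the induced case, and of all $d$-vertex graphs containing it otherwise.

By Theorem 2, an algorithm with running time $f(k)\,n^{g(k)}$ must have $g(ck)>\delta\tau_\Pi(k)$ for all large $k$. Together with Lemmas 17–20, this gives the lower bounds. For $d$-Clique Packing, note that a partition into $d$-cliques is a packing of $n/d$ of them. ∎

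The same estimates show exactly when the exponent is polynomial for classes that avoid an edge type.

**Corollary 21.** *Assume ETH, and let $\Pi$ be a CMSO-definable class that avoids a symmetric edge type.*

1. *If all members have at most two vertices, then $\Pi$-Partition is solvable in polynomial time.*
2. *If a largest member has $d\ge3$ vertices, then the optimal exponent is $\Theta(k^{d-1})$ for the measure $\operatorname{row}$ and $\Theta(k^{\lfloor d^2/4\rfloor})$ for the measure $\operatorname{rk}$.*
3. *If the members have unbounded size, then the exponent exceeds every polynomial in $k$.*

*Proof.* The first case is a maximum matching problem. The other two follow from Lemma 17 and Theorems 1 and 2. ∎

## 6 Conclusion

The triangular rank of the connection matrices bounds the exponent of every CMSO-definable packing, covering and partition problem on graphs of bounded clique-width or rank-width. For rigid classes, this bound is optimal under ETH up to constant factors in the width and in the exponent.

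Some hypothesis such as rigidity is necessary. Partitioning into the fewest connected sets is trivial, although its triangular rank is unbounded. In particular, we do not determine the exact exponent of $H$-Packing on rank-width for every $H$; we only bound it by $O(k^{\lfloor|V(H)|^2/4\rfloor})$. We have also made no attempt to optimize the factor $f(k)$, and it would be interesting to remove it for clique packing on rank-width. Finally, can the constant $c$ in Theorem 2 be reduced to $1+o(1)$? That would determine the base of the exponential exponents as well.

## References

1. N. Bojikian, S. Kratsch. Tight bounds for clique-packing parameterized by clique-width. arXiv:2606.31873, 2026.
2. F. Fomin, P. Golovach, D. Lokshtanov, S. Saurabh. Almost optimal lower bounds for problems parameterized by clique-width. *SIAM J. Comput.*, 2014.
3. F. Fomin, P. Golovach, D. Lokshtanov, S. Saurabh, M. Zehavi. Clique-width III: Hamiltonian cycle and the odd case of graph coloring. *ACM Trans. Algorithms*, 2019.
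4. B. Bergougnoux, M. Kanté, O. Kwon. An optimal XP algorithm for Hamiltonian cycle on graphs of bounded clique-width. *Algorithmica*, 2020.
5. D. Kobler, U. Rotics. Edge dominating set and colorings on graphs with fixed clique-width. *Discrete Appl. Math.*, 2003.
6. M. Rao. MSOL partitioning problems on graphs of bounded treewidth and clique-width. *Theor. Comput. Sci.*, 2007.
7. R. Ganian, P. Hliněný, J. Obdržálek. A unified approach to polynomial algorithms on graphs of bounded (bi-)rank-width. *European J. Combin.*, 2013.
8. J. Gajarský, P. Hliněný, M. Koutecký, S. Onn. Parameterized shifted combinatorial optimization. arXiv:1702.06844, 2017.
9. S. Oum, P. Seymour. Approximating clique-width and branch-width. *J. Combin. Theory Ser. B*, 2006.
10. F. Gurski, D. Komander, C. Rehs. Acyclic coloring of special digraphs. arXiv:2006.13911, 2020.
11. H. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. *Inf. Comput.*, 2015.
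12. D. Marx, G. Sankar, P. Schepper. Anti-Factor is FPT parameterized by treewidth and list size (but counting is hard). arXiv:2110.09369, 2021.
13. C. Groenland, I. Mannens, J. Nederlof, M. Piecyk, P. Rzążewski. Towards tight bounds for the graph homomorphism problem parameterized by cutwidth via asymptotic rank parameters. arXiv:2312.03859, 2023.
14. M. Lampis. Parameterized approximation schemes using graph widths. *ICALP*, 2014.
15. B. Bergougnoux, V. Chekan, S. Kratsch. Tight bounds for some W[1]-hard problems parameterized by multi-clique-width. arXiv:2604.25841, 2026.
16. B. Bergougnoux, T. Korhonen, J. Nederlof. Tight lower bounds for problems parameterized by rank-width. *STACS*, 2023.
17. C. Liu, B. Meng. Lower bounds for domination-type problems parameterized by rank-width. arXiv:2608.18854, 2026.
18. M. Rao. Clique-width of graphs defined by one-vertex extensions. *Discrete Math.*, 2008.
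19. P. Hliněný, S. Oum. Finding branch-decompositions and rank-decompositions. *SIAM J. Comput.*, 2008.
20. B. Courcelle, J. Makowsky, U. Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. *Theory Comput. Syst.*, 2000.
21. B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic*. Cambridge University Press, 2012.
22. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.*, 2001.
23. H. W. Lenstra. Integer programming with a fixed number of variables. *Math. Oper. Res.*, 1983.
24. P. Erdős, A. Hajnal. On chromatic number of graphs and set-systems. *Acta Math. Acad. Sci. Hungar.*, 1966.
25. M. Bonamy, Ł. Kowalik, J. Nederlof, M. Pilipczuk, A. Socała, M. Wrochna. On directed feedback vertex set parameterized by treewidth. *WG*, 2018.
26. B. Bergougnoux, M. Kanté. Fast exact algorithms for some connectivity problems parameterized by clique-width. *Theor. Comput. Sci.*, 2019.
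27. L. Lovász. Flats in matroids and geometric graphs. In *Combinatorial Surveys*, Academic Press, 1977.
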